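\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Finite monodromy for Hecke algebras]{Finite monodromy for Hecke algebras of simply laced type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We list the simple modules over the Hecke algebras of types $A$, $D$, $E$ on which the Artin group acts through a finite group. This solves Schwarz's problem on algebraic solutions for the Knizhnik--Zamolodchikov connections of these types. Away from the group algebra case, the classification extends to every tree with at most three leaves.
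\end{abstract}

\maketitle

\section{Introduction}

Schwarz \cite{Sc} determined the hypergeometric equations whose solutions are all algebraic. The Knizhnik--Zamolodchikov connections of a finite Coxeter group are higher rank analogues of these equations, and their monodromy factors through the Hecke algebra \cite{GGOR}. In this setting Schwarz's problem asks for the simple modules of the Hecke algebra on which the Artin group has finite image.

For the braid groups the answer is known. Jones \cite{J} treated the Temperley--Lieb quotients, and further finite images were described in \cite{GJ,Ro}. Freedman, Larsen and Wang \cite{FLW} found the closure of the image in the unitary modules of Wenzl \cite{W}; for the classification of unitary modules see \cite{St}. In other types, the reflection representation is treated in \cite{CHL}, the unitary modules of type $B$ at roots of unity in \cite{BNS}, and the Zariski closure for generic parameters in \cite{Ma}. To our knowledge the problem has remained open for the exceptional types, where no analogue of Young tableaux is available.

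The goal of this paper is to solve it for all simply laced types. Types which are not simply laced are not treated. The answer depends on the order $m$ of the ratio of the two eigenvalues of a generator.

When $m=2$ we have the representations of the Coxeter group. Otherwise a finite image in dimension greater than one requires $m=3$, $4$ or $5$. For $m=5$ there is only the icosahedral representation of dimension two. For $m=4$ the modules come from a twisted group algebra of a vector space over $\FF_2$.

The main case is $m=3$. Here the modules come from twisted group algebras of vector spaces over $\FF_3$ and $\FF_4$, with one additional family in type $D$. The list is given in Theorem \ref{main}. The proof uses neither character tables nor the classification of finite simple groups. It also applies to the affine and indefinite trees with three arms, and to unitary modules of infinite dimension (Theorem \ref{unitary}).

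\section{Preliminaries}

\subsection{}
Let $\Gamma$ be a tree with vertex set $I$, $|I|\ge2$, and at most three leaves. Thus $\Gamma$ is $A_n$, or is $D_n$, or contains $E_6$. A \emph{subdiagram} is a connected full subgraph. The Artin group $B(\Gamma)$ has generators $T_i$, $i\in I$, which satisfy the braid relation if they are adjacent and commute otherwise.

\begin{definition}
For $\omega\in\CC\setminus\{0,1\}$ the \emph{Hecke algebra} $H(\Gamma)$ is the quotient of $\CC B(\Gamma)$ by the relations $(T_i-1)(T_i-\omega)=0$. We denote by $m$ the multiplicative order of $\omega$. A module has \emph{finite image} if $B(\Gamma)$ acts on it through a finite group.
\end{definition}

We exclude $\omega=1$ because a unipotent operator of finite order is trivial. In terms of the idempotents $e_i=(T_i-1)/(\omega-1)$, the braid relation reads
\begin{equation}\label{rel}
e_ie_je_i-\tau e_i=e_je_ie_j-\tau e_j,\qquad \tau=-\omega/(\omega-1)^2 .
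\end{equation}
If $|\omega|=1$, then $\tau=|1-\omega|^{-2}$. So $\tau=1/3$ for $m=3$ and $\tau=1/2$ for $m=4$.

A \emph{unitary} module is a Hilbert space on which the $e_i$ act by orthogonal projections. A finite dimensional module with finite image is unitary for a suitable inner product, provided $|\omega|=1$.

Let $J$ be a subdiagram. A nonzero vector $v$ is a \emph{trivial} (resp. \emph{sign}) vector for $J$ if $e_jv=0$ (resp. $e_jv=v$) for all $j\in J$. We say that a module has no $A_r$-trivial vector if this holds for every subdiagram of type $A_r$, and likewise for sign vectors.

\begin{remark}\label{sym}
We use three symmetries.
\begin{enumerate}
\item The map $e_i\mapsto1-e_i$, that is $T_i\mapsto\omega T_i^{-1}$, is an automorphism of $H(\Gamma)$. The resulting \emph{twist} $M^\sharp$ of a module $M$ has finite image if and only if $M$ does.
\item Identifying the two short leaves gives a surjection $H(D_n)\to H(A_{n-1})$. Modules pulled back along it are called \emph{folded}.
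\item In type $A_r$ the element $T_1\cdots T_r$ conjugates $T_i$ to $T_{i+1}$ for $i<r$. Hence the two subdiagrams $A_{r-1}$ of $A_r$ are conjugate.
\end{enumerate}
\end{remark}

\subsection{}\label{models}
For $p=2,3,4$ we define an algebra $C_p(\Gamma)$. When $\Gamma$ is a path, these algebras appear in \cite{J,GJ,Ro}. Generators at distinct nonadjacent vertices commute. The other relations are as follows, where $i,j$ are adjacent and $\zeta=e^{2\pi\sqrt{-1}/3}$.
\begin{itemize}
\item For $p=2$: $u_i^2=1$ and $u_iu_j=-u_ju_i$. Put $e_i=(1-u_i)/2$.
\item For $p=3$: $u_i^3=1$ and $u_iu_j=\zeta u_ju_i$ if $i\to j$, for a fixed orientation of $\Gamma$. Put $e_i=(1+u_i+u_i^2)/3$.
\item For $p=4$: at each vertex there are quaternion units $x_i$, $y_i$, $z_i=x_iy_i$. Units at $i$ and $j$ commute if they carry the same letter and anticommute otherwise. Put $e_i=\frac12\bigl(1+(x_i+y_i+z_i)/\sqrt{-3}\bigr)$.
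\end{itemize}

This is a twisted group algebra of $V=\FF_p^I$. Its basis consists of the ordered monomials $u_v$, $v\in V$, where $x_i,y_i,z_i$ correspond to the nonzero multiples of the basis vector $v_i$. We declare the $u_v$ to be unitary.

The elements $u_v$ and $u_w$ commute up to a root of unity determined by a form $(v,w)$ on $V$. For $p=2,3$ this form is alternating, with $(v_i,v_j)=\pm1$ for adjacent vertices. For $p=4$ it is Hermitian, with $(v_i,v_i)=1$ and $(v_i,v_j)=1$ for adjacent vertices, and $u_v,u_w$ commute exactly when $(v,w)\in\FF_2$. All other products of basis vectors vanish.

The group $\FF_p^\times$ acts by the automorphisms $u_v\mapsto u_{tv}$.

\begin{definition}
$R_p(\Gamma)$ is the subalgebra of $\FF_p^\times$-invariants in $C_p(\Gamma)$.
\end{definition}

The $e_i$ are self-adjoint idempotents of $R_p(\Gamma)$. For $p=2,3$ and adjacent $i,j$ we have $e_ie_je_i=e_i/p$. For $p=4$ the elements $x_ix_j$ and $y_iy_j$ are central in the algebra of the edge. So on a simple module of this algebra $x_j=\pm x_i$ and $y_j=\pm y_i$, and either $e_i=e_j$ or $e_ie_je_i=e_i/3$, $e_je_ie_j=e_j/3$. Thus \eqref{rel} holds, and we obtain homomorphisms
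$$H(\Gamma)\to R_2(\Gamma)\quad(m=4),\qquad H(\Gamma)\to R_3(\Gamma),\ R_4(\Gamma)\quad(m=3).$$

\section{Results}

\subsection{The classification.}

\begin{proposition}\label{dims}
The three homomorphisms above are surjective, and $B(\Gamma)$ has finite image in each $R_p(\Gamma)$. Let $z$ be the dimension of the radical of the form on $V$, and let $D=p^{(|I|-z)/2}$. The simple $R_p(\Gamma)$-modules are:
\begin{enumerate}
\item $(p^z-1)/(p-1)$ modules of dimension $D$;
\item $p-1$ modules whose dimensions add up to $D$ and differ by at most one (a module of dimension zero is omitted).
\end{enumerate}
\end{proposition}

\begin{theorem}\label{main}
Let $m\ne2$. The simple $H(\Gamma)$-modules of dimension greater than one with finite image are exactly the modules of dimension greater than one in the following table.
\begin{center}
{\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|p{9.3cm}|}
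\hline
\bf Order of $\omega$ & \bf Simple modules with finite image\\ \hline
$m=3$ & The simple $R_3(\Gamma)$-modules, their twists, and the simple $R_4(\Gamma)$-modules. For $\Gamma=D_n$, also the folded modules obtained from the simple $R_4(A_{n-1})$-modules.\\ \hline
$m=4$ & The simple $R_2(\Gamma)$-modules.\\ \hline
$m=5$ & For $\Gamma=A_2,A_3,D_4$, the module of dimension two pulled back from $A_2$ (for $A_3$ and $D_4$, by identifying all the leaves). None for other $\Gamma$.\\ \hline
Other $m$ & None.\\ \hline
\end{tabular}}
\end{center}
If $\Gamma$ contains $E_6$, the three families in the first row are disjoint.
\end{theorem}

For $m=2$ the algebra $H(\Gamma)$ is the group algebra of the Coxeter group. So in types $A$, $D$, $E$ every module then has finite image, and the list is complete.

\begin{theorem}\label{unitary}
If $m=3$ or $m=4$, then every unitary $H(\Gamma)$-module, of finite or infinite dimension, has finite image.
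\end{theorem}

\subsection{Algebraic solutions.}
Let $\Gamma$ be of type $A$, $D$ or $E$, and let $\mathcal O_c$ be the category $\mathcal O$ of the rational Cherednik algebra with parameter $c$. By \cite{GGOR}, a simple object of full support defines a connection with regular singularities on the complement of the reflection hyperplanes. Taking monodromy is a bijection from these objects to the simple $H(\Gamma)$-modules, where $\omega=-e^{2\pi\sqrt{-1}c}$. The horizontal sections are algebraic exactly when the monodromy is finite.

The orders $m=2,3,4,5$ correspond to rational $c$ with denominators $1,6,4,10$. Theorem \ref{main} therefore lists all the connections of rank greater than one whose solutions are algebraic. With the table of Section \ref{ex} it gives the following count.

\begin{corollary}
Let $\Gamma=E_6,E_7,E_8$ and $c\notin\ZZ$. The number of simple objects of $\mathcal O_c$ of rank greater than one with algebraic horizontal sections is respectively $8,9,7$ if $c$ has denominator $6$, and $1,2,1$ if $c$ has denominator $4$. For all other $c$ it is zero.
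\end{corollary}

\section{Examples}\label{ex}

For $p=2,3$ the rank of the form is twice the size of a largest matching of $\Gamma$. Hence $z=0$ for $A_{2k}$, $E_6$, $E_8$; $z=1$ for $A_{2k+1}$, $D_{2k+1}$, $E_7$; and $z=2$ for $D_{2k}$.

For $p=4$, let $l$ be a leaf with neighbour $k$. The determinant of the form satisfies $d(\Gamma)=d(\Gamma\setminus l)+d(\Gamma\setminus\{l,k\})$ in $\FF_2$. Among the finite types it vanishes exactly for $A_r$ with $r\equiv2$, for $D_r$ with $r\equiv1\pmod3$, and for $E_6$. In each of these cases the deletion of a suitable leaf leaves a nondegenerate form, so $z=1$.

Proposition \ref{dims} now gives the following dimensions.
\begin{center}
{\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
 & $R_2$ $(m=4)$ & $R_3$ and its twist $(m=3)$ & $R_4$ $(m=3)$\\ \hline
$E_6$ & $8$ & $13,\ 14$ & $10,\ 11,\ 11,\ 32$\\ \hline
$E_7$ & $8,\ 8$ & $13,\ 14,\ 27$ & $42,\ 43,\ 43$\\ \hline
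$E_8$ & $16$ & $40,\ 41$ & $85,\ 85,\ 86$\\ \hline
\end{tabular}}
\end{center}

Two local properties will be used repeatedly. An $R_3$-module has no $A_2$-sign vector, because $e_ie_je_i=e_i/3$. An $R_4$-module has no $A_3$-trivial or $A_3$-sign vector, because the simple $R_4(A_3)$-modules have dimensions $3,3,2$.

\section{Preparations for the proofs}

\subsection{The algebras $R_p$.}

\begin{proof}[Proof of Proposition \ref{dims}]
\emph{Surjectivity.} This is clear for $p=2$, so let $p=3,4$. The sums $[v]=\sum_{t\ne0}u_{tv}$ span $R_p(\Gamma)$. Let $A$ be the subalgebra generated by the $e_i$. We first show that
\begin{equation}\label{move}
[v]\in A,\quad (v,v_i)\neq0\quad\Longrightarrow\quad [v+av_i]\in A\ \text{ for all } a\in\FF_p .
\end{equation}
Let $C$ be the algebra at the vertex $i$, let $R=\CC+\CC e_i$, and let $\theta$ be conjugation by $u_v$. Then $R\,\theta(R)$ spans $C$. For $p=3$ it contains $1$, $u_i+u_i^2$ and $\zeta^{\pm1}u_i+\zeta^{\mp1}u_i^2$. For $p=4$ it contains $1$, two nonproportional pure quaternions, and their product. So $Ru_vR$ spans $Cu_v$, and averaging over $\FF_p^\times$ gives \eqref{move}.

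Let $l$ be a leaf with neighbour $k$. By induction, $[v]\in A$ if $v$ has zero $l$-coordinate. By \eqref{move} with $i=l$, we have $[v]\in A$ whenever $v$ has nonzero $k$-coordinate. Let $x$ have zero $k$-coordinate. If $(x+av_k,v_k)\ne0$ for some $a\ne0$, then $[x]\in A$ by \eqref{move}. Otherwise $p=3$ and $(x,v_k)=0$. In that case $[v_k][x+v_k]$ is a linear combination of $[x]$ and $[x-v_k]$ with nonzero coefficients, so again $[x]\in A$.

\emph{Finiteness.} Let $G$ be the finite group generated by the $u_v$ and the twelfth roots of unity. Each $T_i$ normalizes $G$. Indeed, for $p=2$ the element $T_i$ is proportional to $1-\omega u_i$, and for $p=3$ it equals $\omega^{1-a^2}$ on the eigenspace $u_i=\zeta^a$. In both cases it conjugates an adjacent $u_j$ to a root of unity times $u_i^{\pm1}u_j$. For $p=4$ the element $\omega T_i=\frac12(-1\pm(x_i+y_i+z_i))$ permutes the units at $i$ and commutes with $x_ix_j$ and $y_iy_j$.

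So a subgroup of finite index in the image of $B(\Gamma)$ is central in $C_p(\Gamma)$. On each simple $C_p(\Gamma)$-module this subgroup acts by scalars whose determinants are $m$-th roots of unity. Hence it is finite.

\emph{Simple modules.} The algebra $C_p(\Gamma)$ has $p^z$ simple modules, all of dimension $D$. They form a torsor under the character group of the radical. The group $\FF_p^\times$ has order prime to $p$, so it fixes one of them, and it permutes the others freely. The free orbits give (1).

On the fixed module a generator of $\FF_p^\times$ is implemented by an operator $U$ with $U^{p-1}=1$. Its eigenspaces are the remaining simple $R_p(\Gamma)$-modules. For $p>2$, conjugation by $U$ permutes the basis $u_v$ of the endomorphism algebra, where $v$ runs over a complement to the radical, and it fixes only $u_0$. Hence $|\tr U|^2=1$, which gives (2).
\end{proof}

We write $z_\pi$ for the central idempotent of a simple module $\pi$.

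\begin{lemma}\label{square}
Let $J_1,J_2$ be subdiagrams with $J_1\cap J_2=K$. Let $\pi_1,\pi_2$ be simple modules of $R_p(J_1)$, $R_p(J_2)$ whose restrictions to $R_p(K)$ have a common constituent $\mu$. Then $z_{\pi_1}z_\mu z_{\pi_2}\neq0$ in $R_p(J_1\cup J_2)$.
\end{lemma}

\begin{proof}
This is the usual commuting square argument. Let $\tr$ be the faithful trace which takes the coefficient of $u_0$. Let $E$ be the conditional expectation which deletes the monomials not supported on $K$. Then $\tr(xy)=\tr(E(x)E(y))$ for $x\in C_p(J_1)$ and $y\in C_p(J_2)$. The nonzero projection $z_{\pi_i}z_\mu$ commutes with $R_p(K)$, so $E(z_{\pi_i}z_\mu)=c_iz_\mu$ with $c_i>0$. Therefore $\tr(z_{\pi_1}z_\mu z_{\pi_2})=c_1c_2\tr z_\mu>0$.
\end{proof}

\begin{lemma}\label{glue}
Let $p=3$ or $4$, and let $\Gamma$ have three leaves and at least six vertices. Let $M$ be an $H(\Gamma)$-module whose restriction to $\Gamma\setminus l$ factors through $R_p(\Gamma\setminus l)$ for every leaf $l$. Then $M$ factors through $R_p(\Gamma)$.
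\end{lemma}

\begin{proof}
The algebra $C_p(J)$ is graded by the characters of $\FF_p^\times$, and its identity component is $R_p(J)$. For $J=A_3$ this grading is strong, because the operator $U$ above has all $p-1$ eigenvalues, with multiplicities $2,1$ or $3,3,2$. Hence it is strong for every $J$ containing $A_3$. For a strongly graded algebra, passing to the identity component is an equivalence from graded modules to modules over that component, with inverse given by induction \cite{Da}.

Let $K$ be $\Gamma$ without its three leaves. It contains $A_3$. Put $\widetilde M=C_p(K)\otimes_{R_p(K)}M$. For a subdiagram $K\subset J\subsetneq\Gamma$, the natural map
$$\widetilde M\to C_p(J)\otimes_{R_p(J)}M$$
is a map of graded $C_p(K)$-modules which is the identity on the identity components. So it is an isomorphism. This gives $\widetilde M$ an action of each $C_p(J)$, and these actions are compatible with inclusions of subdiagrams.

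Every defining relation of $C_p(\Gamma)$ involves at most two vertices, and any two vertices lie in some $\Gamma\setminus l$. So $\widetilde M$ is a graded $C_p(\Gamma)$-module, and its identity component $M$ is an $R_p(\Gamma)$-module.
\end{proof}

\subsection{Weights in types $A$ and $D$.}\label{weights}
In this subsection $m=3$. We put $q=1+\omega=-\omega^{-1}$, a primitive sixth root of unity. The method is that of calibrated modules \cite{W,Ra,KR,BNS}.

Let $T_1,T_1',T_2,\dots,T_{n-1}$ be the generators of $H(D_n)$, where $T_1,T_1'$ are the short leaves. Let $\widehat H_n$ be the crossed product of $H(D_n)$ by the involution $X_1$ which exchanges $T_1$ and $T_1'$. Its quotient by $X_1=1$ is $H(A_{n-1})$.

The elements $X_{i+1}=qT_iX_iT_i$ and $X_1$ commute, and $X_{i+1}T_i-T_iX_i=qX_{i+1}$. The intertwiners $\Phi_i=T_i(X_{i+1}-X_i)-qX_{i+1}$ satisfy the braid relations, and $\Phi_i^2$ is a polynomial in the $X_j$ \cite{Lu}.

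A word $(a_1,\dots,a_n)$ in the alphabet $\ZZ/6$ is a \emph{weight} of a module if $X_iv=q^{a_i}v$ for some $v\ne0$ and all $i$. The \emph{class} of a word consists of the words obtained from it by repeatedly exchanging consecutive letters whose difference is not $0$ or $\pm1$.

\begin{lemma}\label{cal}
Let $N$ be a simple unitary $\widehat H_n$-module, with $X_1$ unitary. Then $N$ has a basis of weight vectors indexed by one class, and this class determines $N$. Every weight begins with $0$ or $3$, and the letters $a$ and $a+1$ alternate in it for every $a$. If $a_{i+1}=a_i+1$ (resp. $a_i-1$), then $T_i$ acts on the weight vector by $1$ (resp. $\omega$).
\end{lemma}

\begin{proof}
The $X_i$ are commuting unitary operators. Let $v$ be a joint eigenvector of norm one, with $X_iv=\alpha v$ and $X_{i+1}v=\beta v$. Then $(\beta-\alpha)\langle T_iv,v\rangle=q\beta$, so $\alpha\ne\beta$. Put $t=q\beta/(\beta-\alpha)$. The vector
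$$T_iv-tv=(\beta-\alpha)^{-1}\Phi_iv$$
has these two eigenvalues exchanged, and its squared norm is $1-|\beta-\alpha|^{-2}$. It vanishes exactly when $\beta=q^{\pm1}\alpha$, and then $t=1$ or $t=\omega$ respectively.

The first eigenvalue which is not a power of $q$ could be moved to position $1$, where the eigenvalues are $\pm1$. So all eigenvalues are powers of $q$, and the set of weights is a union of classes. No weight contains consecutive letters $(a,a)$. None contains $(a,a\pm1,a)$, since then $T_i$ and $T_{i+1}$ would act on a vector by different scalars, contrary to the braid relation.

Suppose that between two successive occurrences of $a$ one of the letters $a\pm1$ is missing, and choose such a pair at minimal distance. By minimality, the other neighbour of $a$ occurs at most once between them. Moving the two letters $a$ towards each other produces a forbidden pattern. This proves the alternation.

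Finally, each word in the class of the weight of $v$ is obtained by a unique permutation $w$ which inverts only exchangeable pairs of letters. The vectors $\Phi_wv$ are nonzero and have distinct weights. They span a submodule, and the matrix coefficients in this basis depend only on the words.
\end{proof}

The restriction of $N$ to $\widehat H_{n-1}$ is found by deleting the last letter. Twisting $N$ negates the letters, and replacing $X_1$ by $-X_1$ adds $3$ to them.

\begin{definition}
Let $S\subset\ZZ/6$. A word is \emph{$S$-legal} if, for every $a$, the letters $a$ and $a+1$ alternate in it, starting with $a+1$ if $a\in S$ and with $a$ if $a\notin S$.
\end{definition}

Equivalently, place markers on $S$ and let the letter $a$ move a marker from $a-1$ to $a$; the word is legal if each move is to an empty place. The length $n$ and the final set of markers determine how often each letter occurs, and hence determine the class. The sum of the markers increases by $n$. Counting subsets of $\ZZ/6$ with a given sum, we get the following bounds for the number of $S$-legal classes of length $n$, where $\sigma=n+\sum_{s\in S}s$:
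\begin{equation}\label{count}
\begin{aligned}
|S|=2:&\quad 3\text{ if }\sigma\text{ is odd, and }2\text{ otherwise};\\
|S|=3:&\quad 4\text{ if }3\mid\sigma,\text{ and }3\text{ otherwise}.
\end{aligned}
\end{equation}

\section{Proofs}

\subsection{The case $m\ne2,3$.}

\begin{proof}[Proof of Theorems \ref{main} and \ref{unitary} for $m\neq2,3$]
The listed modules have finite image by Proposition \ref{dims} and, for $m=5$, because $B(A_2)/(T_1^5)$ is finite \cite{Co}.

Two orthogonal projections act irreducibly only in dimension at most two. By \eqref{rel}, a simple unitary $H(A_2)$-module is therefore trivial, or sign, or of dimension two. In the last case $0<\tau<1$, and the involutions $u_i=1-2e_i$ satisfy
\begin{equation}\label{anti}
u_iu_j+u_ju_i=2\kappa,\qquad\kappa=2\tau-1 .
\end{equation}

\emph{Claim 1. If a simple module of dimension greater than one has finite image, then $m\le5$.}

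Both eigenvalues of $T_i$ occur, so $m$ is finite. After applying an automorphism of $\CC$ we may assume that $\omega=e^{2\pi\sqrt{-1}/m}$. Some edge has a constituent of dimension two, since otherwise all the $e_i$ coincide. Hence $\tau=1/(4\sin^2(\pi/m))<1$, that is $m\le5$.

\emph{Claim 2. Let $\tau\ge1/2$. In a unitary module, a vector which is trivial (resp. sign) for an edge is trivial (resp. sign) for $\Gamma$.}

By twisting and connectedness it suffices to consider a path $1,2,3$ and a vector with $e_1v=e_2v=0$, and to show that $e_3v=0$. Put $w_3=e_3v$, $w_2=e_2w_3$, $w_1=e_1w_2$ and $a=\|w_3\|^2$. Then $e_1w_3=0$, and \eqref{rel} gives $e_3w_2=\tau w_3$ and $e_2w_1=\tau w_2$. Hence
$$\langle w_2,w_3\rangle=\|w_2\|^2=\tau a,\qquad\langle w_1,w_2\rangle=\|w_1\|^2=\tau^2a,\qquad\langle w_1,w_3\rangle=0 .$$
The vector $y=\tau w_3-w_2+w_1$ satisfies $\|y\|^2=\tau(1-2\tau)a\le0$ and $\langle y,v\rangle=\tau a$. So $a=0$, and the claim is proved.

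Thus for $\tau\ge1/2$ relation \eqref{anti} holds for all edges on the orthogonal complement of the trivial and sign vectors. If $m=4$, then $\kappa=0$, and this complement is an $R_2(\Gamma)$-module. This proves both theorems for $m=4$.

If $m=5$, we may take $\omega=e^{2\pi\sqrt{-1}/5}$, so that $0<\kappa<1$. For a path $i,j,k$ we get $[u_j,u_iu_k]=2\kappa(u_k-u_i)$. The left side is symmetric in $i$ and $k$, so $u_i=u_k$. If the path continued to a fourth vertex $l$, then $u_k=u_i$ would commute with $u_l$, and \eqref{anti} would give $\kappa^2=1$. Hence $\Gamma$ is $A_2$, $A_3$ or $D_4$, and the module is pulled back from an edge.
\end{proof}

\subsection{The case $m=3$: types $A$ and $D$.}

\begin{proposition}\label{AD}
Let $\Gamma$ be $A_{n-1}$ or $D_n$ with $n\ge4$, and let $M$ be a simple unitary $H(\Gamma)$-module.
\begin{enumerate}
\item $M$ is the trivial module, the sign module, or a module from the first row of Theorem \ref{main}.
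\item If $M$ has no $A_2$-sign vector, then it is trivial or an $R_3(\Gamma)$-module.
\item If $M$ has no $A_3$-trivial or $A_3$-sign vector, then it is an $R_4(\Gamma)$-module.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Type $A$.} All weights begin with $0$. So every other letter is preceded by one of its neighbours, and the first occurrences of letters spread from $0$ in both directions around $\ZZ/6$. Hence the class of $M$ is $S_k$-legal for some $1\le k\le5$, where $S_k=\{-1,\dots,-k\}$. Twisting exchanges $S_k$ and $S_{6-k}$, and $S_1$ gives only the trivial module.

Let $k\ge2$. If the letter $1-k$ occurs, then some weight begins with $(0,-1,\dots,1-k)$, and there is an $A_{k-1}$-sign vector. If it does not occur, then neither does $-k$, and the class is also $S_{k-1}$-legal. Therefore a module as in (2) is trivial or $S_2$-legal. Using the twisted statement as well, we see that a module as in (3) is $S_3$-legal.

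By Section \ref{ex}, the algebra $R_3(A_{n-1})$ has three simple modules for $n$ even and two for $n$ odd. They are $S_2$-legal: the trivial module is among them only for $n=4$, and then it is $S_2$-legal too. By \eqref{count} they exhaust the $S_2$-legal classes. Likewise $R_4(A_{n-1})$ has four simple modules if $3\mid n$ and three otherwise, and they exhaust the $S_3$-legal classes. This proves the proposition in type $A$.

\emph{Type $D$.} By Clifford theory, $M$ is a constituent of a simple unitary $\widehat H_n$-module $N$. The restriction of $N$ is simple unless its class is invariant under adding $3$. In that case it has two constituents, exchanged by the diagram automorphism. So the hypotheses of (2) and (3) hold for $M$ exactly when they hold for $N$.

If $X_1$ is a scalar on $N$, then $M$ is folded. Otherwise both $0$ and $3$ begin weights. After adding $3$ if necessary, the class is then legal for one of the sets
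$$S=\{2,5\},\qquad S^\sharp=\{1,2,4,5\},\qquad S'=\{2,4,5\}.$$
The first two are exchanged by twisting.

\emph{Claim 1. A nonfolded module with no $A_2$-sign vector is $S$-legal.}

Otherwise, after adding $3$ if necessary, the letter $2$ occurs before any $1$. So some weight begins with $(3,2,0)$. Its weight vector generates an $\widehat H_3$-module of dimension $3$. It generates the same space over $H(A_2)$, so this space is induced from the sign module of $H(A_1)$. Being unitary, it contains a sign vector for $A_2$.

\emph{Claim 2. A module as in (3) comes from an $S'$-legal class.}

Suppose that a nonfolded class is legal for neither $S'$ nor $S'+3$. Then, up to twisting, the letter $1$ occurs before any $2$ and the letter $4$ occurs before any $5$. So some weight begins with $(0,1,3,4)$. Its weight vector generates an $\widehat H_4$-module of dimension $6$. As an $H(A_3)$-module this is induced from the trivial module of $\langle T_1,T_3\rangle$, so it contains a trivial vector for $A_3$.

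A folded module as in (3) has no $A_2$-trivial or $A_2$-sign vector, since $T_1=T_1'$. Its class is $S_3$-legal and does not involve the letters $2$ and $4$. So it is the class of $(0,1,5,0)$, which is $S'$-legal. The claim is proved.

By \eqref{count}, for $n$ odd there are at most two $S$-legal classes, exchanged by adding $3$. For $n$ even there are at most three, of which one is invariant and two are exchanged. They give at most one, respectively three, simple $H(D_n)$-modules. The algebra $R_3(D_n)$ has three, respectively six, simple modules. By the result in type $A$, at most two, respectively three, of these are folded. By Claim 1 all these bounds are attained. So the simple $R_3(D_n)$-modules are exactly the $S$-legal modules and the modules folded from $R_3(A_{n-1})$.

An $S'$-legal class which is invariant under adding $3$ cannot involve $1,2,4,5$, so it has length at most two. By \eqref{count}, the $S'$-legal classes thus give at most four simple modules if $n\equiv1\pmod3$, and at most three otherwise. This is the number of simple $R_4(D_n)$-modules. By Claim 2 the two sets coincide, and (1)--(3) follow.
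\end{proof}

This proves Theorems \ref{main} and \ref{unitary} in types $A$ and $D$; the case $A_2$ is immediate. We record the results in small rank, which are read off from the legal words by deleting the last letter.

For $r\le4$ the algebra $H(A_r)$ is semisimple. Its simple modules are labelled by the partitions of $r+1$, with $(r+1)$ trivial, and they restrict by Young's rule. The simple $R_3(A_4)$-modules are $(4,1)$ and $(3,2)$. The simple $R_4(A_4)$-modules are $(3,2)$, $(3,1,1)$ and $(2,2,1)$.

The simple modules of $R_3(A_5)$ and $R_4(A_5)$ restrict to $A_4$ as follows:
\begin{align*}
R_3(A_5):&\quad (4,1);\quad (3,2);\quad (4,1)+(3,2);\\
R_4(A_5):&\quad (3,2);\quad (3,1,1);\quad (2,2,1);\quad (3,2)+(3,1,1)+(2,2,1).
\end{align*}
The module which restricts to $(3,2)$ is the same in both rows. Denote the last module, of dimension $16$, by $N_{16}$. It follows that
\begin{equation}\label{A5}
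\begin{gathered}
\text{a simple unitary $H(A_5)$-module containing $(4,1)$ or $(3,2)$}\\
\text{is either an $R_3(A_5)$-module or $N_{16}$.}
\end{gathered}
\end{equation}

Let $D_4$ have centre $c$ and leaves $a,b,d$. Up to twisting, its simple unitary modules are the following.
\begin{itemize}
\item The trivial module $\mathbf 1$.
\item The module $\rho$ of dimension $2$, on which all the leaves act equally.
\item For each leaf $x$, the module $\rho_x$ obtained from $(3,1)$ by identifying the other two leaves.
\item The module $\rho_0$ of dimension $3$, with weight $(0,1,3,2)$. It is the only module of dimension $3$ common to $R_3(D_4)$ and $R_4(D_4)$, so it is invariant under permutations of the leaves.
\item The module $\rho_8$ of dimension $8$, with weight $(0,1,5,3)$.
\end{itemize}
If $b,d$ are taken as the short leaves, then $\rho_a$ is folded, and the class of $(0,1,3,4)$ gives $\rho_b+\rho_d$.

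Let $D^a$ be the diagram $D_5$ obtained by attaching a vertex $a'$ to $a$. Up to twisting, its simple unitary modules are given in the next table. Partitions denote folded modules.
\begin{center}
{\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
\bf Module & \bf Restriction to $D_4$ & \bf Factors through\\ \hline
$(5)$ & $\mathbf 1$ & \\
$(4,1)$ & $\mathbf 1+\rho_a$ & $R_3$\\
$(3,2)$ & $\rho+\rho_a$ & $R_3$\\
$N_9$, weight $(0,1,3,2,4)$ & $\rho_0+\rho_b+\rho_d$ & $R_3$\\
$(3,1,1)$ & $\rho_a+\rho_a^\sharp$ & \\
$N_{11}$, weight $(0,1,5,3,2)$ & $\rho_0+\rho_8$ & $R_4$\\
$N_{10}$, weight $(0,1,5,3,0)$ & $\rho+\rho_8$ & $R_4$\\ \hline
\end{tabular}}
\end{center}
The simple $R_4(D_5)$-modules are $N_{11}$, $N_{11}^\sharp$ and $N_{10}$. The simple $R_3(D_5)$-modules, their twists and the simple $R_4(D_5)$-modules are pairwise distinct. This gives the last assertion of Theorem \ref{main}.

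\subsection{The case $m=3$: trees containing $E_6$.}

\begin{proof}[End of the proof of Theorems \ref{main} and \ref{unitary}]
Let $M$ be any unitary $H(\Gamma)$-module. We show that it is an orthogonal sum of a trivial module, a sign module, an $R_3(\Gamma)$-module, the twist of one, and an $R_4(\Gamma)$-module. By Proposition \ref{dims} this implies both theorems.

\emph{Claim 1. A trivial vector for a subdiagram $A_4$ is trivial for $\Gamma$. The same holds for sign vectors.}

By the lists above, the only simple unitary module of type $A_5$ or $D_5$ with an $A_4$-trivial vector is the trivial module. If a subdiagram contains $A_4$, then each of its vertices lies on some $A_4$ inside it. So triviality spreads from such a subdiagram to every adjacent vertex. The statement for sign vectors follows by twisting.

We pass to the orthogonal complement of these vectors, and assume from now on that $M$ has no $A_4$-trivial or $A_4$-sign vector.

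Fix a subdiagram $E_6$, consisting of a path $A_5=\{a',a,c,b,b'\}$ and a vertex $d$ adjacent to $c$. It contains $D_4=\{a,b,c,d\}$, $D^a=D_4\cup\{a'\}$ and $D^b=D_4\cup\{b'\}$. The table for $D^b$ is obtained from that for $D^a$ by exchanging $a$ and $b$.

Put $K=\{a,c,b\}$. On $K$ the modules $\rho_0,\rho_a,\rho_b$ restrict to $(3,1)$, the module $\rho$ restricts to $(2,2)$, and $\rho_d$ restricts to $(4)+(2,2)$. We use the following orthogonal projections on $M$.
\begin{itemize}
\item $P_\lambda$ and $Q_\lambda$ project onto the $\lambda$-isotypic parts for $K\cup\{a'\}$ and $K\cup\{b'\}$.
\item $Y$ projects onto the $N_{16}$-isotypic part for $A_5$.
\item $Z^a$ and $Z^b$ project onto the sums of the $R_3$-types for $D^a$ and $D^b$.
\end{itemize}

\emph{Claim 2. $YZ^b=0$.}

Under $K\cup\{b'\}$ the space $Z^bM$ has only the types $(4,1)$ and $(3,2)$. The projection $Y$ kills the first type. The table shows that the part of type $(3,2)$ is generated, under $K\cup\{b'\}$, by vectors $w\in Q_{(3,2)}M$ of two kinds:
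\begin{enumerate}
\item vectors of $D_4$-type $\rho_b$ and $K$-type $\mu=(3,1)$, which lie in the folded modules $(3,2)$;
\item vectors of $D_4$-type $\rho_d$ and $K$-type $\mu=(2,2)$, which lie in the modules $N_9$.
\end{enumerate}
Put $\lambda=(3,1,1)$ in the first case and $\lambda=(2,2,1)$ in the second. For $D^a$, the types $\rho_b$ and $\rho_d$ occur only in $N_9$, which is an $R_3$-module. Hence $P_\lambda w=0$, and so $P_\lambda Yw=0$.

By Lemma \ref{square}, $P_\lambda z_\mu Q_{(3,2)}\neq0$ in $R_4(A_5)$. The only simple module containing both $\lambda$ and $(3,2)$ is $N_{16}$, so this product is nonzero on $N_{16}$. The space $z_\mu Q_{(3,2)}N_{16}$ is a simple $H(K)$-module, and $P_\lambda$ commutes with $H(K)$. So $P_\lambda$ is injective on this space. Therefore $Yw=0$, and the claim follows.

\emph{Claim 3. $Z^a=Z^b$.}

By Claim 2 and \eqref{A5}, the space $Z^bM$ lies in the sum of the $R_3(A_5)$-types. Hence
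\begin{equation}\label{kill}
P_{(3,1,1)}Z^b=P_{(2,2,1)}Z^b=0 .
\end{equation}
The space $Z^bM$ is also an $H(D_4)$-module, with types among $\mathbf 1,\rho,\rho_0,\rho_a,\rho_b,\rho_d$. Let $N$ be a $D^a$-type of $M$ which is not an $R_3$-module and contains one of these types $\pi$. By the table, $(N,\pi)$ is one of
$$\bigl((3,1,1),\rho_a\bigr),\quad\bigl((2,2,1),\rho\bigr),\quad(N_{11},\rho_0),\quad(N_{10},\rho).$$
In each case $\pi$ occurs once in $N$, and one of the two projections $P_\lambda$ in \eqref{kill} is nonzero on it. This is clear in the first two cases. In the last two it follows from Lemma \ref{square}, applied to $J_1=D_4$ and $J_2=K\cup\{a'\}$ with $\lambda=(3,1,1)$ and $\lambda=(2,2,1)$ respectively, because $N$ is the only simple $R_4(D_5)$-module containing $\pi$.

The $N$-isotypic projection commutes with $H(D_4)$ and with $P_\lambda$. By \eqref{kill} it must therefore vanish on $Z^bM$. Thus $Z^b\le Z^a$, and the claim follows by symmetry.

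\emph{Claim 4. The projection $Z=Z^a=Z^b$ commutes with $H(\Gamma)$.}

It commutes with the generators in $D^a\cup D^b$, and with every generator which has no neighbour in $D^a$ or none in $D^b$. This leaves only a possible second neighbour $d'$ of $d$. For this vertex, apply Claim 3 to the diagram $D^b\cup\{d'\}$, which is again $E_6$. The claim is proved.

Let $Z^\sharp$ be the analogous projection for the twists of the $R_3$-types. It is orthogonal to $Z$, so we have a decomposition of $H(\Gamma)$-modules
$$M=ZM\oplus Z^\sharp M\oplus M'.$$

The module $ZM$ has no sign vector for an edge of $D^a$. All edges are conjugate by Remark \ref{sym}, so it has no $A_2$-sign vector.

The $D^a$-type $(3,1,1)$ does not occur in $M'$. Indeed, it contains $\rho_a$, which for $D^b$ occurs only in $N_9$ and so lies in $ZM$. Hence $M'$ is an $R_4(D^a)$-module. By Remark \ref{sym} every subdiagram $A_3$ is conjugate to one inside $D^a$. So $M'$ has no $A_3$-trivial or $A_3$-sign vector.

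It follows by induction that $ZM$ factors through $R_3(J)$ and $M'$ factors through $R_4(J)$, for every subdiagram $J$ with at least five vertices. If $J$ is of type $A$ or $D$, this is Proposition \ref{AD}. If $J$ contains $E_6$, it is Lemma \ref{glue}. Taking $J=\Gamma$, and twisting for $Z^\sharp M$, completes the proof.
\end{proof}

\end{document}
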